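\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\M}{M}

\title[Locally finite $7$-connected-homogeneous graphs]{Locally finite $7$-connected-homogeneous graphs are connected-homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{locally finite graph, $k$-connected-homogeneous, group acting on a tree, Mathieu group}
\subjclass[2020]{20B25, 05C75, 05E18, 20E08}

\begin{document}

\begin{abstract}
Call a graph $k$-CH if every isomorphism between two of its connected induced subgraphs on at most $k$ vertices is the restriction of an automorphism, and CH if it is $k$-CH for every $k$. We prove that every locally finite $7$-CH graph is CH. The constant $7$ is optimal. Devillers, Fawcett, Praeger and Zhou obtained this conclusion for finite graphs outside one class of locally disconnected graphs, and asked whether some constant $A$ has the property that this class contains no finite $A$-CH graph. We show that the least such constant is $6$. The upper bounds come from a local criterion for a graph to be a tree, and the lower bound for $A$ comes from a $5$-CH graph on $495$ vertices associated with the Mathieu group $\M_{12}$.
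\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive integer. A graph $\Gamma$ is \textit{$k$-homogeneous} if every isomorphism between induced subgraphs on at most $k$ vertices is the restriction of an automorphism of $\Gamma$. It is \textit{$k$-connected-homogeneous}, or \textit{$k$-CH}, if this is required only for connected induced subgraphs. A graph with the respective property for every $k$ is \textit{homogeneous} or \textit{CH}. By a theorem of Cameron~\cite{Cam1980}, a locally finite graph is homogeneous as soon as it is $5$-homogeneous. This paper establishes the analogue for connected-homogeneity.

Gardiner~\cite{Gar1978} and Enomoto~\cite{Eno1981} determined the locally finite CH graphs, and Gray~\cite{Gra2009} showed that $3$-CH implies CH for locally finite graphs with more than one end. Finite $3$-CH graphs are studied in~\cite{LiZho,Zho}. The closest work to ours is that of Devillers, Fawcett, Praeger and Zhou~\cite{DFPZ}. Write $c_2$ for the number of common neighbours of two vertices at distance two. They proved that a \emph{finite} $7$-CH graph $\Gamma$ is CH, unless possibly
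\begin{equation}
\label{eq:bad}
\Gamma \text{ is locally } m\cdot K_n \text{ with } m\geq 3 \text{ and } n\geq 2, \text{ and } c_2=1. \tag{$*$}
\end{equation}
(See \S\ref{s:defn} for notation.) Our first theorem removes both the exception and the assumption of finiteness.

\begin{thm}
\label{thm:main}
Every locally finite $7$-CH graph is CH.
\end{thm}

Neither hypothesis can be relaxed. Infinitely many finite connected graphs are $6$-CH but not $7$-CH~\cite[Theorem~1.7(ii)]{DFPZ}. Without local finiteness no constant works, because for each $k$ there are uncountably many countable $k$-homogeneous graphs~\cite{DroMac1991}, whereas only countably many countable graphs are CH~\cite{GraMac2010}.

Problem~1.10 of~\cite{DFPZ} asks whether there is an absolute constant $A$ such that no finite $A$-CH graph satisfies~\eqref{eq:bad}. The two finite examples given there are $4$-CH but not $5$-CH. Our second theorem solves this problem and determines the optimal constant.

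\begin{thm}
\label{thm:six}
\begin{itemize}
\item[(i)] Every locally finite $6$-CH graph with girth $3$ or $4$ is CH.
\item[(ii)] There are infinitely many finite connected $5$-CH graphs that are locally $3\cdot K_2$ and have $c_2=1$. One of them has order $495$.
\end{itemize}
\end{thm}

\begin{cor}
\label{cor:problem}
A finite $k$-CH graph satisfying~\eqref{eq:bad} exists if and only if $k\leq 5$.
\end{cor}

For large girth, the proofs in~\cite{DFPZ} use Weiss's bound on $s$-arc-transitivity~\cite{Wei1981}. Van Bon and Stellmacher~\cite{BonSte2015} proved the corresponding bound $s\leq 9$ for locally $s$-arc-transitive graphs, and the existence of the constant $A$ can also be deduced from their theorem, applied to the incidence graph of vertices and maximal cliques. Both bounds assume that vertex stabilisers are finite. Our approach is through the following criterion, which makes no such assumption and has a short elementary proof.

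\begin{thm}
\label{thm:tree}
Let $\Delta$ be a connected locally finite graph in which every vertex has valency at least $3$, and let $G\leq\Aut(\Delta)$. Suppose that the following hold for every $b\in V\Delta$.
\begin{itemize}
\item[(i)] $G_b$ is $3$-transitive on $\Delta(b)$.
\item[(ii)] For all pairwise distinct $x,y,z\in\Delta(b)$, the pointwise stabiliser in $G$ of $\{x,y,z\}\cup\Delta(x)\cup\Delta(y)$ is transitive on $\Delta(z)\setminus\{b\}$.
\end{itemize}
Then $\Delta$ is a tree, and $G_b$ is transitive on $\Delta_j(b)$ for all $b\in V\Delta$ and $j\geq 1$.
\end{thm}

Local conditions that force transitivity on all spheres of a tree go back to Burger and Mozes~\cite[\S3.3]{BurMoz2000}; see also Radu~\cite[\S2]{Rad2017}, and Trofimov~\cite{Tro2007} for vertex-transitive graphs with infinite stabilisers. Those results use the normal structure of the local action. The proof of Theorem~\ref{thm:tree} instead alternates between a divisibility argument and a rank argument of the kind used by Bose to prove Fisher's inequality.

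The graph of order $495$ in Theorem~\ref{thm:six}(ii) is a halved graph of a known cubic graph of order $990$, which is associated with Goldschmidt's amalgam $G_5^1$~\cite{Gol1980}. Conder and Poto\v{c}nik~\cite{ConPot} discuss this cubic graph and record the local arc-transitivity of all of Goldschmidt's amalgams. Our contribution here is the proof that one of its halved graphs is $5$-CH.

In \S\ref{s:prelim} we fix notation and state the results that we quote. In \S\ref{s:tree} we prove Theorem~\ref{thm:tree} and adapt it to $k$-CH graphs. The cases left open by~\cite{DFPZ} are treated in \S\S\ref{s:girth4}--\ref{s:girth3}, the examples are constructed in \S\ref{s:example}, and the proofs of the main results are assembled in \S\ref{s:proofs}.

\begin{remark}
Our arguments use the classification of the finite simple groups (CFSG) only through Theorems~\ref{thm:DFPZ} and~\ref{thm:5trans}. They involve no new machine computation.
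\end{remark}

\section{Preliminaries}
\label{s:prelim}

\subsection{Notation and definitions}
\label{s:defn}

Graphs are simple and undirected, and groups act on the right. For a vertex $u$ of a graph $\Gamma$, we write $\Gamma_j(u)$ for the set of vertices at distance $j$ from $u$, and $\Gamma(u):=\Gamma_1(u)$. The graph is \textit{locally $X$} if every $\Gamma(u)$ is non-empty and induces a graph that is isomorphic to, or has the property, $X$. The disjoint union of $m$ copies of $K_n$ is $m\cdot K_n$. When $|\Gamma_{j-1}(u)\cap\Gamma(v)|$ is the same for all $u$ and $v$ at distance $j$, it is denoted by $c_j$. A \textit{$j$-arc from $u_0$} is a walk $(u_0,\ldots,u_j)$ with $u_{i-1}\neq u_{i+1}$ for $0<i<j$. A \textit{halved graph} of a connected bipartite graph has one of the two parts as its vertex set, with vertices adjacent when they are at distance two. For $G\leq\Aut(\Gamma)$, the subgroup fixing each of $u_1,\ldots,u_n$ is $G_{u_1,\ldots,u_n}$.

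\subsection{Basic results}

A graph is $k$-CH precisely when its components are isomorphic and $k$-CH, so it suffices to consider connected graphs.

Suppose that $\Gamma$ is locally $(t+1)\cdot K_s$ with $s,t\geq1$. We call its vertices \textit{points} and its maximal cliques \textit{lines}. Each line has $s+1$ points, each point is on $t+1$ lines, and each edge is in exactly one line. A point off a line is adjacent to at most one point of that line.

\begin{lemma}
\label{lemma:net}
Let $\Gamma$ be locally $(t+1)\cdot K_s$ with $c_2=1$. Let $x$ and $y$ be distinct points of a line $b$, and let $x'\in\Gamma(x)\setminus b$ and $y'\in\Gamma(y)\setminus b$. Then $x'$ and $y'$ are distinct and non-adjacent.
\end{lemma}

\begin{proof}
The only neighbour of $y'$ on $b$ is $y$, so $x'\neq y'$ and $y'\in\Gamma_2(x)$. Since $c_2=1$, the only common neighbour of $x$ and $y'$ is $y$.
\end{proof}

\subsection{Classification theorems}

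We need the following results of Devillers, Fawcett, Praeger and Zhou. They are Corollary~1.3, Lemma~3.2, Corollary~1.5, Lemma~7.1(i), and Theorems~1.6(i) and~1.7(i) of~\cite{DFPZ}, in that order.

\begin{thm}[\cite{DFPZ}]
\label{thm:DFPZ}
Let $\Gamma$ be a connected locally finite graph.
\begin{itemize}
\item[(i)] If $\Gamma$ is locally connected and $5$-CH, then it is homogeneous.
\item[(ii)] If $\Gamma$ is locally disconnected and $3$-CH, then it is locally $(t+1)\cdot K_s$ for some $s,t\geq1$.
\item[(iii)] If $\Gamma$ is $6$-CH with girth $3$ and $c_2>1$, then it is CH.
\item[(iv)] If $\Gamma$ is $5$-CH with girth $4$ and diameter at least $4$, then $c_2=c_3$.
\item[(v)] If $\Gamma$ is finite and $5$-CH with girth $4$, then it is CH.
\item[(vi)] If $\Gamma$ is finite and $7$-CH with girth at least $5$, then it is CH.
\end{itemize}
\end{thm}

For $s,t\geq1$, let $T_{t+1,s+1}$ be the tree in which the vertices of one part have valency $t+1$ and those of the other have valency $s+1$. Its halved graphs are infinite. For $s=1$ they are the regular tree of valency $t+1$ and its line graph.

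\begin{thm}[\cite{Gar1978,Eno1981}]
\label{thm:CH}
Cycles and the halved graphs of the trees $T_{t+1,s+1}$ are CH.
\end{thm}

The next result follows from the classification of the finite $4$-transitive groups; see~\cite[Theorem~4.11]{Cam1999}.

\begin{thm}[CFSG]
\label{thm:5trans}
In a finite $5$-transitive group of degree $q+1\geq6$, a point stabiliser acts on the remaining points as $A_q$, $S_q$, $\M_{11}$ (with $q=11$) or $\M_{23}$ (with $q=23$).
\end{thm}

Each of the groups listed has a non-abelian simple socle of index at most $2$, and its isomorphism type determines $q$. For $q\geq7$, each has exactly one conjugacy class of subgroups of index $q$.

\section{A local criterion for a graph to be a tree}
\label{s:tree}

We first prove Theorem~\ref{thm:tree}. We then derive a version whose hypotheses follow directly from connected-homogeneity.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
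It suffices to prove that $G_b$ is transitive on the $j$-arcs from $b$, for all $b$ and $j$. Indeed, a cycle of length $j$ through $b$ would give a $j$-arc from $b$ ending at $b$, and changing the last vertex would give a $j$-arc from $b$ ending elsewhere.

Let $\widetilde G$ be the group of all lifts of elements of $G$ to the universal covering tree of $\Delta$, and let $\tilde b$ be a vertex above $b$. The action of $\widetilde G_{\tilde b}$ on this tree is equivalent to the action of $G_b$ on the arcs of all lengths from $b$. The hypotheses and the desired conclusion concern only these actions, so we may assume that $\Delta$ is a tree. By (i), vertices at even distance have equal valency.

For pairwise distinct $x,y,z\in\Delta(b)$, let $N(x,y,z)$ be the stabiliser in (ii), and let $B_j(b,z):=\Delta_j(b)\cap\Delta_{j-1}(z)$. By (i), it is enough to prove the following for all $j\geq2$.
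\begin{itemize}
\item[$(P_j)$] $N(x,y,z)$ is transitive on $B_j(b,z)$ for all $b$ and all pairwise distinct $x,y,z\in\Delta(b)$.
\end{itemize}
Statement $(P_2)$ is (ii). Assume $(P_j)$ for some $j\geq2$.

Fix a vertex $b$, of valency $q+1$ say, distinct $x,z\in\Delta(b)$, and $c\in B_{j-1}(b,z)$. Put $Y:=\Delta(b)\setminus\{x,z\}$, so that $|Y|=q-1$. Let $v_0$ be the neighbour of $c$ on the path to $b$, and let $v_1,\ldots,v_m$ be its other neighbours. Put
\[
\Omega_i:=\Delta(v_i)\setminus\{c\}\quad(1\leq i\leq m),\qquad \Omega:=\Omega_1\cup\cdots\cup\Omega_m,\qquad N_y:=N(x,y,z)_c\quad(y\in Y).
\]
By $(P_j)$, each $N_y$ permutes the sets $\Omega_i$ transitively, so each of its orbits on $\Omega$ meets all the $\Omega_i$ in the same positive number of vertices. To obtain $(P_{j+1})$, we need only show that each $N_y$ is transitive on $\Omega$.

The group $F:=G_{x,c}$ fixes $b$, $z$ and $v_0$. It therefore acts on $Y$ and $\Omega$, and $N_y^g=N_{y^g}$ for $g\in F$. Let $\Pi$ be the set of ordered pairs of vertices of $\Omega$ that lie in different sets $\Omega_i$. We claim that
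\begin{equation}
\label{eq:pairs}
F\text{ is transitive on }\Pi.
\end{equation}
By (i), $G_{c,v_0}$ is $2$-transitive on $\{v_1,\ldots,v_m\}$. By (ii), its subgroup $N(v_0,v_2,v_1)$ is transitive on $\Omega_1$ and fixes $\Omega_2$ pointwise, and the same holds with $1$ and $2$ exchanged. Hence $G_{c,v_0}$ is transitive on $\Pi$. The stabiliser in $G_{c,v_0}$ of a pair in $\Omega_1\times\Omega_2$ contains $N(v_1,v_2,v_0)$, which is transitive on $B_j(c,v_0)$ by $(P_j)$. Thus $G_{c,v_0}$ is transitive on $\Pi\times B_j(c,v_0)$. Since $x\in B_j(c,v_0)$, this proves~\eqref{eq:pairs}.

\smallskip
\textit{Case 1: $j$ is even.} Here $|\Omega_i|=q$ for each $i$. Fix $\omega\in\Omega_1$. By (i) and $(P_j)$, the group $G_{x,z}$ is transitive on $Y\times B_j(b,z)$, so $G_{x,v_1}=F_{v_1}$ is transitive on $Y$. By~\eqref{eq:pairs}, $F_\omega$ has index $q$ in $F_{v_1}$. This index is coprime to $|Y|$, so $F_\omega$ is also transitive on $Y$. Hence the positive integer $r:=|\omega^{N_y}\cap\Omega_2|$ is independent of $y\in Y$.

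By~\eqref{eq:pairs} again, the number $\lambda$ of $y\in Y$ with $\omega'\in\omega^{N_y}$ is the same for all $\omega'\in\Omega_2$. Counting the pairs $(y,\omega')$ gives $(q-1)r=q\lambda$. So $q$ divides $r$, whence $r=q$ and $\omega^{N_y}=\Omega$.

\smallskip
\textit{Case 2: $j$ is odd.} Here $m=q$. Give $\mathbb{R}^\Omega$ its standard inner product. Let $W_i$ be the space of functions with sum zero and support in $\Omega_i$, and let $W:=W_1\oplus\cdots\oplus W_q$. For $y\in Y$, let $U_y$ be the space of $N_y$-invariant functions with sum zero. Such a function has the same sum on every $\Omega_i$, so $U_y\leq W$. We must show that $d:=\max_{y\in Y}\dim U_y$ is zero.

Let $E_y$ be the orthogonal projection onto $U_y$, and let $E:=\sum_{y\in Y}E_y$. As the $E_y$ are positive semidefinite, the image of $E$ is $U:=\sum_{y\in Y}U_y$. The operator $E$ commutes with $F$, so by~\eqref{eq:pairs} its matrix entries indexed by $\Pi$ are all equal. Consequently, if $f\in W_i$, then $fE$ vanishes outside $\Omega_i$; since $fE\in W$, we get $fE\in W_i$. Moreover, $E$ annihilates $W^\perp$. Therefore
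\[
U=W_1E\oplus\cdots\oplus W_qE,\qquad W_iE\leq W_i.
\]
Restriction to $\Omega_i$ thus maps $U_y$ into $W_iE$. This map is injective, because every $N_y$-orbit meets $\Omega_i$. Hence $\dim W_iE\geq d$ for every $i$, and
\[
qd\leq\dim U\leq|Y|\,d=(q-1)d.
\]
So $d=0$, and the induction is complete.
\end{proof}

\begin{prop}
\label{prop:criterion}
Let $\Delta$ be a connected locally finite graph in which every vertex has valency at least $3$, and let $G\leq\Aut(\Delta)$. Suppose that the following hold for every $b\in V\Delta$ and all pairwise distinct $x,y,z\in\Delta(b)$, where $O_w:=\Delta(w)\setminus\{b\}$ for $w\in\Delta(b)$.
\begin{itemize}
\item[(T1)] $G_b$ is $\min(5,|\Delta(b)|)$-transitive on $\Delta(b)$.
\item[(T2)] $G_{b,x,y,z}$ is transitive on $O_x\times O_y\times O_z$.
\item[(T3)] $G_{b,x,y,z}$ is $2$-transitive on $O_z$.
\end{itemize}
Then $\Delta$ is a tree.
\end{prop}

\begin{proof}
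We verify Theorem~\ref{thm:tree}(ii). Fix $b,x,y,z$, and let $q:=|O_x|=|O_y|=|O_z|$. Let $M$ be the finite group induced by $G_{b,x,y,z}$ on the disjoint union of $O_x$, $O_y$ and $O_z$, and let $R_x$, $R_y$ and $R_z$ be the kernels of $M$ on these three sets. The normal subgroup $R_x\cap R_y$ is faithful on $O_z$. By (T3), it is transitive on $O_z$, as required, unless it is trivial. Suppose for a contradiction that $R_x\cap R_y=1$.

Every permutation of $\{x,y,z\}$ is induced by an element of $G_b$. Hence the three kernels have equal order and intersect pairwise trivially; in particular, they centralise one another. If they are non-trivial, then $R_x$ and $R_y$ act faithfully on $O_z$ as commuting transitive groups, so both are regular. Thus one of the following holds.
\begin{itemize}
\item[(a)] $M$ is faithful on $O_z$.
\item[(b)] $|R_z|=q$, and the $2$-transitive group induced by $M$ on $O_z$ has a regular normal subgroup. In this case $q$ is a prime power.
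\end{itemize}
By (T2), $q^3$ divides $|M|$, and in both cases $|M|$ divides $q\cdot q!$. So $q$ divides $(q-1)!$, which excludes $q\leq5$. If $q=6$, then (a) holds, but $6^3$ does not divide $6!$. Hence $q\geq7$.

Let $A$ and $B$ be the groups induced by $G_{b,z}$ on $O_z$ and on $\Delta(b)\setminus\{z\}$ respectively. By (T1), $A$ is listed in Theorem~\ref{thm:5trans}. Let $K$ be the kernel of $G_b$ on $\Delta(b)$, and note that $K$ is normal in $G_{b,z}$.

Suppose that $K$ is trivial on $O_z$. Then $A$ is a quotient of $B$. In particular $B$ is insoluble, so it has degree at least $5$ and is also listed in Theorem~\ref{thm:5trans}. Its proper quotients have order at most $2$, so the quotient map $B\to A$ is an isomorphism. The two actions of $G_{b,z}$ therefore have the same kernel and the same degree $q\geq7$, and so they are equivalent. But then $G_{b,x,z}$ fixes a vertex of $O_z$, contrary to (T2).

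Hence the group induced by $K$ on $O_z$ contains the socle of $A$, and so does the group induced by $M$. This rules out (b). By (a), $M$ is isomorphic to $A$ or its socle, so its transitive actions on $O_x$ and $O_z$ are equivalent. This again contradicts (T2).
\end{proof}

\section{Graphs with girth $4$}
\label{s:girth4}

In this case we show that there are no infinite connected examples.

\begin{prop}
\label{prop:girth4}
Every connected locally finite $5$-CH graph $\Gamma$ with girth $4$ is finite and CH.
\end{prop}

\begin{proof}
Suppose that $\Gamma$ has diameter at least $4$. Then $c_3=c_2\geq2$ by Theorem~\ref{thm:DFPZ}(iv). Choose $u$ and $v$ at distance $3$, and put $X:=\Gamma(u)\cap\Gamma_2(v)$ and $Y:=\Gamma(v)\cap\Gamma_2(u)$, so that $|X|=|Y|=c_2$. Each vertex of $X$ has $c_2$ common neighbours with $v$, all of which lie in $Y$, so it is adjacent to every vertex of $Y$. Two distinct vertices of $X$ are then at distance two and are both adjacent to the $c_2+1$ vertices of $Y\cup\{u\}$, a contradiction. Thus $\Gamma$ has diameter at most $3$. It is therefore finite, and Theorem~\ref{thm:DFPZ}(v) applies.
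\end{proof}

\section{Graphs with girth at least $5$}
\label{s:girth5}

Here we apply Proposition~\ref{prop:criterion} to the graph itself. The girth is allowed to be infinite.

\begin{prop}
\label{prop:girth5}
Every connected locally finite $7$-CH graph $\Gamma$ with girth at least $5$ is CH.
\end{prop}

\begin{proof}
If the valency is at most $2$, then $\Gamma$ is $K_1$, $K_2$, a cycle or a two-way infinite path, and these are CH. Assume that the valency is at least $3$.

If the girth is $5$, then some induced path on four vertices has its ends at distance two. Since $\Gamma$ is $4$-CH, all such paths do, so $\Gamma$ has diameter $2$. It is therefore finite, and it is CH by Theorem~\ref{thm:DFPZ}(vi).

If the girth is at least $6$, then every ball of radius $2$ induces a tree. Take $\Delta=\Gamma$ and $G=\Aut(\Gamma)$ in Proposition~\ref{prop:criterion}. Condition (T1) follows by extending isomorphisms between stars with at most six vertices. For (T2), use the trees on seven vertices formed by $b,x,y,z$ and one vertex from each of $O_x$, $O_y$ and $O_z$. For (T3), use the trees on six vertices formed by $b,x,y,z$ and two vertices of $O_z$. Hence $\Gamma$ is a regular tree, which is CH by Theorem~\ref{thm:CH}.
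\end{proof}

\section{Locally disconnected graphs with girth $3$ and $c_2=1$}
\label{s:girth3}

Now we apply Proposition~\ref{prop:criterion} to a graph built from the lines.

\begin{prop}
\label{prop:girth3}
Let $\Gamma$ be a connected $6$-CH graph that is locally $(t+1)\cdot K_s$, where $t\geq1$, $s\geq2$ and $c_2=1$. Then $\Gamma$ is a halved graph of $T_{t+1,s+1}$. In particular, $\Gamma$ is infinite and CH.
\end{prop}

\begin{proof}
Let $G:=\Aut(\Gamma)$. If $x,y,z$ are distinct points of a line $b$, and $x',y',z'$ are respective neighbours of these points off $b$, then by Lemma~\ref{lemma:net} the six points induce a triangle with one pendant edge at each vertex. Therefore
\begin{equation}
\label{eq:net}
G_{x,y,z}\text{ is transitive on }(\Gamma(x)\setminus b)\times(\Gamma(y)\setminus b)\times(\Gamma(z)\setminus b).
\end{equation}
Also, since lines are cliques, the stabiliser of a line is $\min(5,s+1)$-transitive on its points.

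Suppose first that $t=1$. Let $\Delta$ be the graph whose vertices are the lines, two being adjacent when they meet. Then $\Delta$ is connected of valency $s+1\geq3$, and $\Gamma$ is its line graph. The neighbours of a line $b$ correspond to the points $x$ of $b$, and $O_x$ corresponds to $\Gamma(x)\setminus b$. So (T1) and (T2) hold by the previous paragraph. Condition (T3) holds because $x,y,z$ and any two points of $\Gamma(z)\setminus b$ induce two triangles sharing the vertex $z$. By Proposition~\ref{prop:criterion}, $\Delta$ is a regular tree, so $\Gamma$ is a halved graph of $T_{2,s+1}$.

Suppose now that $t\geq2$, and let $\Delta$ be the incidence graph of points and lines. It is connected, its valencies are $t+1$ and $s+1$, and $\Gamma$ is one of its halved graphs. We check (T1)--(T3) for both kinds of vertex.

Let $b$ be a line. We already have (T1). The set $O_x$ consists of the other lines on $x$, and each of these is determined by any of its points other than $x$. So (T2) follows from~\eqref{eq:net}. For (T3), use the subgraphs of order $5$ induced by $x,y,z$ and two non-adjacent points of $\Gamma(z)\setminus b$.

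Let $b$ be a point. Now $x,y,z$ are lines on $b$, and $O_x,O_y,O_z$ are components of the graph induced by $\Gamma(b)$. For (T1), use the stars formed by $b$ and one further point from each of at most five lines on $b$. The stars with three leaves give (T2). For (T3), use the subgraphs of order $5$ induced by $b$, one point from each of $O_x$ and $O_y$, and two points of $O_z$.

By Proposition~\ref{prop:criterion}, $\Delta\simeq T_{t+1,s+1}$. In both cases $\Gamma$ is CH by Theorem~\ref{thm:CH}.
\end{proof}

\section{Finite $5$-CH graphs that are locally $3\cdot K_2$}
\label{s:example}

In this section we construct the graphs of Theorem~\ref{thm:six}(ii). Let $H:=\M_{12}$, a simple group acting sharply $5$-transitively on a set $X$ of size $12$, and let $G:=\Aut(H)$, so that $[G:H]=2$. A \textit{tetrad} is a $4$-subset of $X$. We use the following standard facts; see~\cite{Atlas}.
\begin{itemize}
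\item[(M1)] The pointwise stabiliser $Q_T$ in $H$ of a tetrad $T$ is a quaternion group of order $8$, and it is regular on $X\setminus T$.
\item[(M2)] The maximal subgroups of odd index in $H$ have index $495$ and order $192$. They form two conjugacy classes, each of which is invariant under $G$.
\item[(M3)] $H$ has two classes of elements of order $4$, with cycle types $1^44^2$ and $2^24^2$. The elements of $G\setminus H$ interchange these classes.
\end{itemize}

\subsection{Tetrads and trios}

Let $T_1$ be a tetrad, and let $g\in Q_{T_1}$ have order $4$, with non-trivial orbits $T_2$ and $T_3$. We call $L:=\{T_1,T_2,T_3\}$ a \textit{trio}. The element $g$ normalises $Q_{T_2}$, which is regular on $T_1\cup T_3$, so the fixed set $T_1$ of $g$ is a regular orbit of $C_{Q_{T_2}}(g)$. This centraliser is therefore a cyclic group $\langle h\rangle$ of order $4$ with non-trivial orbits $T_1$ and $T_3$. Hence a trio arises in the same way from each of its tetrads, and the trios containing a tetrad $T$ correspond to the three subgroups of order $4$ in $Q_T$.

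Let $\Delta$ be the incidence graph of tetrads and trios. It is cubic, with $495$ vertices in each part. We write $H_T$ and $H_L$ for the stabilisers of its vertices.

\begin{lemma}
\label{lemma:sign}
\begin{itemize}
\item[(i)] $H_T$ induces $S_3$ on the trios containing a tetrad $T$. An element of $H_T$ fixing one of these trios interchanges the other two if and only if it is odd on $T$.
\item[(ii)] $\Delta$ is connected, and the action of $H$ on $\Delta$ extends to an action of $G$ that preserves both parts.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $H_T/Q_T\simeq\Sym(T)$, and $Q_T$ fixes the three trios. The stabiliser in $H_T$ of a point of $X\setminus T$ is a complement to $Q_T$. It acts faithfully on $Q_T$ by conjugation, since any of its elements that centralises $Q_T$ fixes eight points. So it induces $\Aut(Q_T)\simeq S_4$. Thus $H_T$ acts on the three trios through an epimorphism $\Sym(T)\to S_3$, and such a map preserves sign.

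(ii) By (i), $H$ is transitive on the edges of $\Delta$. So $H_{T_1}$ and $H_L$ have index $495$, and they are maximal by (M2). They are not conjugate, because only $H_L$ is transitive on $X$. In particular they generate $H$, so $\Delta$ is connected. We may now identify the two parts of $\Delta$ with the two classes in (M2). The Sylow $2$-subgroups of $H_L$ are the groups $H_{L,T_i}$, and $H_{L,T_i}$ has orbits $T_i$ and $X\setminus T_i$. Hence a tetrad and a trio are adjacent precisely when their stabilisers share a Sylow $2$-subgroup of $H$. This relation is invariant under $G$.
\end{proof}

Since $g$ and $h$ commute and both induce $4$-cycles on $T_3$, we may assume that they agree on $T_3$. Label each $T_i$ by $\mathbb{Z}_4$, and let $(a_1,a_2,a_3)$ denote the permutation that adds $a_i$ on $T_i$. We can choose the labels so that $g=(0,1,-1)$ and $h=(1,0,-1)$. Then
\[
W:=\langle g,h\rangle=\{(a_1,a_2,a_3):a_1+a_2+a_3=0\}.
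\]

The group $H_L$ induces $S_3$ on $\{T_1,T_2,T_3\}$, since each $Q_{T_i}$ induces a transposition. The kernel $K$ of this action has order $32$, so it contains $W$ with index $2$. As $|K\cap Q_{T_i}|=4$, the group induced by $K$ on $T_i$ is dihedral of order $8$. It follows that every element of $K\setminus W$ is an involution, acting on each $T_i$ as $\xi\mapsto d_i-\xi$ for some $d_i$. This map is odd on $T_i$ precisely when $d_i$ is even. Since $H$ consists of even permutations, an even number of the $d_i$ are even. After multiplying by a suitable element of $W$, we obtain $\iota\in K\setminus W$ for which every $d_i$ is odd.

Call $e_i:=\{0,2\}$ and $o_i:=\{1,3\}$ the \textit{halves} of $T_i$. The non-trivial orbits of the involution $g^2\in Q_{T_1}$ are the halves of $T_2$ and $T_3$, so the other two trios containing $T_1$ are
\[
\{T_1,\ e_2\cup e_3,\ o_2\cup o_3\}\quad\text{and}\quad\{T_1,\ e_2\cup o_3,\ o_2\cup e_3\}.
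\]
The same holds for $T_2$ and $T_3$. The twelve $3$-arcs from $L$ thus end at the twelve distinct unions of two halves of different $T_i$. In particular, $\Delta$ has girth at least $8$. Put
\[
L':=\{T_1,\ e_2\cup e_3,\ o_2\cup o_3\},\qquad L'':=\{T_2,\ e_1\cup e_3,\ o_1\cup o_3\}.
\]

The group $G_L$ acts on the six trios in $\Delta_2(L)$ as a subgroup of $S_2\wr S_3$. By Lemma~\ref{lemma:sign}(i), the element $(a_1,a_2,a_3)\in W$ interchanges the two of these trios that contain $T_i$ precisely when $a_i$ is odd. The element $\iota$ fixes all six trios, and it interchanges $e_i$ and $o_i$ for each $i$. Hence $H_L$ induces a transitive group of order $24$ on $\Delta_2(L)$.

\subsection{Transitivity properties}

\begin{lemma}
\label{lemma:claw}
$G_L$ induces $S_2\wr S_3$, of order $48$, on $\Delta_2(L)$.
\end{lemma}

\begin{proof}
Suppose not. Then $G_L$ and $H_L$ induce the same group on $\Delta_2(L)$, and the corresponding statement holds at every trio. As $[G_L:H_L]=2$, some $\tau\in G_L\setminus H$ fixes $\Delta_2(L)$ pointwise.

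Since $\tau$ fixes each $T_i$, it normalises $K$. So $g^\tau$ is an element of order $4$ in $K$, and therefore lies in $W$. It acts on $\Delta_2(L)$ as $g$ does, so its first coordinate is even and its other coordinates are odd. By (M3), it has no fixed points in $X$. Hence $g^\tau$ is $(2,1,1)$ or $(2,3,3)$, and $g^{-1}g^\tau$ is $(2,0,2)$ or $(2,2,0)$. Each of these induces a transposition on the tetrad $e_2\cup e_3$ of $L'$. By Lemma~\ref{lemma:sign}(i), the commutator $g^{-1}g^\tau$ is non-trivial on $\Delta_2(L')$.

However, $g$ and $\tau$ both fix $L'$ and $L$. In the transitive group of order $24$ induced by $G_{L'}$ on $\Delta_2(L')$, the stabiliser of $L$ has order $4$ and is therefore abelian. This is a contradiction.
\end{proof}

A \textit{fork} at a vertex is an ordered triple consisting of one $4$-arc and two $2$-arcs from that vertex, whose first edges are pairwise distinct.

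\begin{lemma}
\label{lemma:arcs}
$G$ is transitive on the forks at trios, and on the $8$-arcs from trios.
\end{lemma}

\begin{proof}
Consider the four arcs of the form $(L,T_1,L',S,A)$. The element $\iota$ interchanges the two choices of $S$. The element $(2,0,2)$ fixes each choice of $S$ and is odd on it, so it interchanges the two corresponding choices of $A$. Both elements fix $\Delta_2(L)$ pointwise. Together with Lemma~\ref{lemma:claw}, this proves transitivity on forks.

The group $H_L$ is $2$-transitive on $\{T_1,T_2,T_3\}$, and $W$ is transitive on the four $4$-arcs with middle vertices $T_1,L,T_2$. So $H$ maps any $8$-arc from a trio to one of the sixteen arcs
\[
(A,S,L',T_1,L,T_2,L'',S',A').
\]
The elements $(2,0,2)$ and $(0,2,2)$ fix all the vertices of such an arc other than its ends. The first is odd on $S$ and even on $S'$, and the second is even on $S$ and odd on $S'$. The element $\iota$ changes both $S$ and $S'$. It follows that $H$ has exactly two orbits on the $8$-arcs from trios, distinguished by whether the tetrads $S$ and $S'$ intersect.

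Suppose that $G$ preserves both orbits. Define a graph $\Theta$ on $\Delta_3(L)$ by joining two tetrads when they intersect and their paths to $L$ pass through different $T_i$. Then $G_L$ acts on $\Theta$. Regard the six halves as the vertices of an octahedron, with $e_i$ opposite to $o_i$. The vertices of $\Theta$ are the edges of this octahedron, and two are adjacent when they lie on a common face. So $\Theta$ is the graph of the cuboctahedron, and $|\Aut(\Theta)|=48$. The action of $G_L$ on $\Theta$ determines its action on $\Delta_2(L)$, and $\iota$ is non-trivial on $\Theta$ but trivial on $\Delta_2(L)$. Thus $G_L$ induces a group of order at most $24$ on $\Delta_2(L)$, contrary to Lemma~\ref{lemma:claw}.
\end{proof}

\subsection{The halved graphs}

For a positive integer $n$, let $\Delta^{(n)}$ be the connected cover of $\Delta$ corresponding to the kernel of the natural map $\pi_1(\Delta)\to H_1(\Delta;\mathbb{Z}/n\mathbb{Z})$. Thus $\Delta^{(1)}=\Delta$. Let $\Gamma^{(n)}$ be the halved graph of $\Delta^{(n)}$ whose vertices lie above the trios. The free group $\pi_1(\Delta)$ has rank $1485-990+1=496$, so $\Gamma^{(n)}$ has order $495n^{496}$.

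\begin{prop}
\label{prop:example}
For every $n\geq1$, the graph $\Gamma^{(n)}$ is $5$-CH and locally $3\cdot K_2$, with $c_2=1$.
\end{prop}

\begin{proof}
First we use Tutte's argument to show that $\Delta$ has girth at least $12$. Otherwise its girth is $2r$ with $r\in\{4,5\}$. By Lemma~\ref{lemma:arcs}, every $(r+2)$-arc from a trio then lies on a cycle of length $2r$. Take two such arcs that differ only in their last vertex. They lie on distinct cycles of length $2r$ with $r+1$ common edges, so $\Delta$ has a cycle of length at most $2r-2$, a contradiction.

Hence $\Delta^{(n)}$ has girth at least $12$. So $\Gamma:=\Gamma^{(n)}$ is locally $3\cdot K_2$, has $c_2=1$, and has no induced cycle of length $4$ or $5$. The cover corresponds to a characteristic subgroup of $\pi_1(\Delta)$, so every element of $G$ lifts, and the covering transformations are transitive on each fibre. By Lemma~\ref{lemma:arcs}, the group of all lifts is transitive on the $8$-arcs of $\Delta^{(n)}$ from vertices of $\Gamma$, and on the forks at vertices of $\Gamma$.

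In terms of $\Gamma$, this says that $\Aut(\Gamma)$ is transitive on the embeddings, as induced subgraphs, of each of two trees of order $5$: the path, and the tree obtained by subdividing one edge of $K_{1,3}$. Every tree of order at most $5$ with maximum valency at most $3$ is a subtree of one of these. By the bound on the girth, every induced embedding of such a subtree extends to an induced embedding of the larger tree. So every isomorphism between induced trees of order at most $5$ in $\Gamma$ extends to an automorphism.

Finally, let $\varphi:\Sigma\to\Sigma'$ be any isomorphism between connected induced subgraphs of $\Gamma$ of order at most $5$. At most two vertices of $\Sigma$ lie outside a given triangle of $\Sigma$, and each has at most one neighbour in it. So every triangle of $\Sigma$ contains a vertex of valency $2$ in $\Sigma$. Deleting one such vertex from each triangle leaves an induced tree $\Sigma_0$. Some $\alpha\in\Aut(\Gamma)$ agrees with $\varphi$ on $\Sigma_0$. Each deleted vertex is the unique common neighbour in $\Gamma$ of two adjacent vertices of $\Sigma_0$, so $\alpha$ agrees with $\varphi$ on all of $\Sigma$.
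\end{proof}

\section{Proofs of the main results}
\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
(i) We may assume that the graph is connected. For girth $4$, apply Proposition~\ref{prop:girth4}. For girth $3$, Theorem~\ref{thm:DFPZ}(i)--(iii) leaves only the graphs that are locally $(t+1)\cdot K_s$ with $t\geq1$, $s\geq2$ and $c_2=1$. These are CH by Proposition~\ref{prop:girth3}.

(ii) This is Proposition~\ref{prop:example}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may again assume that the graph is connected. Apply Theorem~\ref{thm:six}(i) if its girth is $3$ or $4$, and Proposition~\ref{prop:girth5} otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:problem}]
The graph $\Gamma^{(1)}$ is a finite $5$-CH graph satisfying~\eqref{eq:bad}. By Proposition~\ref{prop:girth3}, every component of a $6$-CH graph satisfying~\eqref{eq:bad} is infinite.
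\end{proof}

\begin{thebibliography}{99}

\bibitem{BonSte2015}
J.~van Bon and B.~Stellmacher, Locally $s$-transitive graphs, \textit{J. Algebra} 441 (2015), 243--293.

\bibitem{BurMoz2000}
M.~Burger and S.~Mozes, Groups acting on trees: from local to global structure, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} 92 (2000), 113--150.

\bibitem{Cam1980}
P.~J. Cameron, $6$-transitive graphs, \textit{J. Combin. Theory Ser. B} 28 (1980), 168--179.

\bibitem{Cam1999}
P.~J. Cameron, \textit{Permutation groups}, Cambridge University Press, 1999.

\bibitem{ConPot}
M.~Conder and P.~Poto\v{c}nik, Edge-transitive cubic graphs: cataloguing and enumeration, arXiv:2502.02250.

\bibitem{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \textit{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DFPZ}
A.~Devillers, J.~B. Fawcett, C.~E. Praeger and J.-X. Zhou, On $k$-connected-homogeneous graphs, \textit{J. Combin. Theory Ser. A} 173 (2020), 105234. Result numbers refer to arXiv:1805.03115.

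\bibitem{DroMac1991}
M.~Droste and H.~D. Macpherson, On $k$-homogeneous posets and graphs, \textit{J. Combin. Theory Ser. A} 56 (1991), 1--15.

\bibitem{Eno1981}
H.~Enomoto, Combinatorially homogeneous graphs, \textit{J. Combin. Theory Ser. B} 30 (1981), 215--223.

\bibitem{Gar1978}
A.~Gardiner, Homogeneity conditions in graphs, \textit{J. Combin. Theory Ser. B} 24 (1978), 301--310.

\bibitem{Gol1980}
D.~M. Goldschmidt, Automorphisms of trivalent graphs, \textit{Ann. of Math.} 111 (1980), 377--406.

\bibitem{Gra2009}
R.~Gray, $k$-CS-transitive infinite graphs, \textit{J. Combin. Theory Ser. B} 99 (2009), 378--398.

\bibitem{GraMac2010}
R.~Gray and D.~Macpherson, Countable connected-homogeneous graphs, \textit{J. Combin. Theory Ser. B} 100 (2010), 97--118.

\bibitem{LiZho}
C.~H. Li and J.-X. Zhou, Finite $3$-connected homogeneous graphs, arXiv:1810.01535.

\bibitem{Rad2017}
N.~Radu, A classification theorem for boundary $2$-transitive automorphism groups of trees, \textit{Invent. Math.} 209 (2017), 1--60.

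\bibitem{Tro2007}
V.~I. Trofimov, Vertex stabilizers of graphs and tracks, I, \textit{European J. Combin.} 28 (2007), 613--640.

\bibitem{Wei1981}
R.~Weiss, The nonexistence of $8$-transitive graphs, \textit{Combinatorica} 1 (1981), 309--311.

\bibitem{Zho}
J.-X. Zhou, Finite $3$-connected-set-homogeneous locally $2\mathbf{K}_n$ graphs and $s$-arc-transitive graphs, arXiv:2211.05888.

\end{thebibliography}

\end{document}
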